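\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FS}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bnu}{\boldsymbol\nu}

\begin{document}
\title{Efficient Codes for Rank Modulation that Attain\\ the Sphere-Packing Bound for Oblivious Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct codes in permutations of $n$ elements, with polynomial-time encoding and decoding, whose redundancy asymptotically meets the sphere-packing bound for the Kendall tau distance. The number of errors $t$ can be anything from $\ln^2n$ to the diameter of the space. For every message and every error of weight at most $t$, decoding succeeds with high probability over the private coins of the encoder. No code with this guarantee can be asymptotically larger. For $n\ll t\ll n^2$ the codes exceed the Gilbert--Varshamov size by a factor of almost $2^n$. We also give efficient deterministic codes of minimum distance $2t+1$ whose size is optimal up to a factor $e^{O(n)}$.
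\end{abstract}

{\bfseries\itshape Index terms}---{\small\bf Concatenated codes, Kendall tau distance, Mallows model, oblivious errors, rank modulation, sphere-packing bound.}

\section{Introduction}
In rank modulation \cite{CK,JMSB}, a group of $n$ memory cells stores a permutation $\sigma=(\sigma(1),\dots,\sigma(n))\in\FS_n$, namely the list of the cells in the order of their charges. Drift of the charges exchanges neighbors in this list. The least number of such exchanges that turns one permutation into another is their Kendall tau distance $d_\tau$.

We describe an error by a permutation $\rho$ that moves the entry in position $p$ to position $\rho(p)$, so that $\sigma$ is read as $\sigma\rho^{-1}$. Then $d_\tau(\sigma,\sigma\rho^{-1})$ equals the number $I(\rho)$ of inversions of $\rho$, called the weight of the error. Put
$$
B_t=\{\rho\in\FS_n: I(\rho)\le t\},\qquad N=\binom n2 .
$$
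A code that corrects $t$ errors has at most $n!/|B_t|$ words. We ask whether this sphere-packing bound can be reached, and whether it can be reached by efficient algorithms.

Following the single-error codes of Jiang et al.\ \cite{JSB}, Barg and Mazumdar \cite{BM} showed that for fixed $t$ the bound is tight up to a constant factor. For $t=n^{1+a}$, $0<a<1$, they found the leading term $(1-a)n\ln n$ of the logarithm of the optimal size. Mazumdar, Barg and Z\'emor \cite{MBZ} built efficiently decodable codes that approach this leading term, a guarantee that allows a loss of $n^{\epsilon n}$ in size. They also obtained exponentially large codes for a quadratic number of errors. Systematic codes were studied by Zhou et al.\ \cite{ZSJB}. For large $t$ all these codes are far from the sphere-packing bound, and so is the Gilbert--Varshamov bound $n!/|B_{2t}|$. Some loss is unavoidable: by the Plotkin bound, codes of distance $2t+1$ have only polynomially many words once $t>N/4$ \cite{BM}.

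This last obstruction comes from errors that are chosen after the stored permutation has been seen in full. Following a standard approach in information theory \cite{CN,Lan}, we allow the encoder to toss private coins. The error may be any element of $B_t$ and may depend on the code and on the message, but not on the coins. Such errors are called {\em oblivious}. Every random noise of weight at most $t$ that is independent of the stored permutation is a special case. In the binary Hamming space, efficient codes of optimal rate for this model were constructed by Guruswami and Smith \cite{GS}.

The two obvious ways of carrying their result over to permutations fail. Their construction permutes the positions at random, which preserves the Hamming weight of an error but not its Kendall weight. The passage to inversion vectors, on which the constructions of \cite{JSB,BM} rest, replaces $B_t$ by a whole $\ell_1$ ball, although the volume of $B_t$ is at most that of one orthant of this ball. For $t\gg n$ the loss is a factor of about $2^n$.

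\vspace*{1mm}{\em Our results.}
For every $\epsilon>0$, all large $n$ and all $t\ge\ln^2n$, we construct polynomial-time codes for $t$ oblivious errors whose size $M$ satisfies
$$
\ln\frac{n!}{M}\le\ln|B_t|+\epsilon\min\{n,\ln|B_t|\}.
$$
The decoder shares no randomness with the encoder. The sphere-packing bound remains valid in this model, so the codes are asymptotically optimal at every scale. In particular:
\begin{itemize}
\item For $t=n^a$, $1/2\le a<1$, the redundancy is about $t\ln(n/t)$. This is half of what is given by the better of \cite{BM} and the Gilbert--Varshamov bound.
\item For $n\ll t\ll n^2$ the size is about $(n^2/e^2t)^n$, which is $2^n$ times the Gilbert--Varshamov size.
\item For $t=\delta N$ the size is exponential, with the best possible exponent, for all $\delta<1/2$.
\end{itemize}
The same codes achieve the capacity of the channel with Mallows noise.

The main step is a reduction that loses only $e^{\epsilon n}$ in size. It turns one long permutation subject to Kendall errors into a sequence of permutations of constant length subject to noise that does not depend on them. The rough position of every entry is protected against all errors. The short permutations are then interleaved at random, and the decoder separates them by their values, without ever learning the interleaving.

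We do not determine the exact exponent for codes of a given minimum distance. In that model we obtain deterministic polynomial-time codes of size $(cn^2/t)^n$ for $n\le t\le cn^2$, which is optimal apart from the value of the constant $c$.

Section II describes how an error acts on parts of a permutation. Section III states the main theorem and gives the necessary volume estimates. Section IV constructs the deterministic codes. Sections V and VI prove the main theorem for large and small $t$, respectively.

\section{Local patterns of a Kendall error}
The inversion vector $\bx_\sigma$ of $\sigma\in\FS_n$ has as its $a$th coordinate the number of entries smaller than $a$ that stand to the right of $a$. The map $\sigma\mapsto\bx_\sigma$ is a bijection onto $\prod_{a=1}^n\{0,\dots,a-1\}$, and the coordinates sum to $I(\sigma)$. An exchange of neighbors changes one coordinate by one, so \cite{JSB}
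\begin{equation}\label{eq:lip}
\|\bx_\sigma-\bx_\pi\|_1\le d_\tau(\sigma,\pi).
\end{equation}

For a set of positions $P$, let $\sigma_P\in\FS_{|P|}$ be the {\em pattern} of $\sigma$ on $P$, that is, the relative order of the entries $\sigma(p)$, $p\in P$. We repeatedly use the following consequence of the definitions:
\begin{equation}\label{eq:pattern}
\text{the entries of the set $\sigma(P)$ appear in $\sigma\rho^{-1}$ with the pattern $\sigma_P\rho_P^{-1}$.}
\end{equation}
To read this pattern one needs to know the set of values $\sigma(P)$, but not $P$. Note that $I(\rho_P)$ counts the inversions of $\rho$ with both positions in $P$.

For $0\le i\le n$ let $\chi_\rho(i)=|\{p\le i:\rho(p)>i\}|$. The same number of entries cross the cut after position $i$ in the other direction, and $|\chi_\rho(i)-\chi_\rho(i-1)|\le1$. The inequality of Diaconis and Graham \cite{DG} reads
\begin{equation}\label{eq:DG}
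\sum_i\chi_\rho(i)=\frac12\sum_p|\rho(p)-p|\le I(\rho).
\end{equation}

\begin{lemma}\label{lem:sparse}
If $P$ consists of multiples of $g$, then $I(\rho_P)\le 8I(\rho)/g$.
\end{lemma}
\begin{IEEEproof}
If $p<p'$ form an inversion, then $p'-p\le|\rho(p)-p|+|\rho(p')-p'|$. Charge the inversion to a position of the pair with the larger displacement. The partners of $p$ in the inversions charged to it lie within distance $2|\rho(p)-p|$ of $p$, so there are at most $4|\rho(p)-p|/g$ of them. Now use (\ref{eq:DG}).
\end{IEEEproof}

In the next two lemmas $\rho\in\FS_{n_1}$, where $n_1=uW$. The positions are divided into $u$ {\em windows} of $W$ consecutive positions each.

\begin{lemma}\label{lem:windows}
For every integer $1\le j\le W$,
$$
\sum_p\big|\lceil\rho(p)/W\rceil-\lceil p/W\rceil\big|\le\frac{2I(\rho)}{j}+u(j-1).
$$
\end{lemma}
\begin{IEEEproof}
The left side equals $2\sum_{v=1}^{u-1}\chi_\rho(vW)$. We have $\chi_\rho(vW)\le\chi_\rho(vW-i)+i$. Average this over $0\le i<j$ and sum over $v$. The cuts $vW-i$ are all distinct, so (\ref{eq:DG}) gives the claim.
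\end{IEEEproof}

Now let $W=km$, and divide every window into $k$ runs of $m$ consecutive positions. In a {\em random interleaving}, the positions of each run are labeled $1,\dots,m$ by a uniformly random bijection, independently for different runs. The positions of a given window with a given label form a set of size $k$. This gives $J=um$ sets $P_1,\dots,P_J$, which we index by the pairs (window, label) in lexicographic order.

We use Azuma's inequality in the following form. If a random object is revealed in $R$ steps, and each step changes the conditional expectation of $X$ by at most $\Delta$, then
\begin{equation}\label{eq:azuma}
\Pr(X>\E X+z)\le\exp\big(-z^2/(2R\Delta^2)\big).
\end{equation}

\begin{lemma}\label{lem:interleave}
For every $\rho\in\FS_{n_1}$, with probability at least $1-\exp(-n_1/(32k^4))$,
$$
\sum_{i=1}^JI(\rho_{P_i})\le\frac{I(\rho)}m+\frac J2 .
$$
\end{lemma}
\begin{IEEEproof}
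Two given positions fall in the same set with probability $0$ or $1/m$. Hence the expectation of the sum is at most $I(\rho)/m$. Reveal the $n_1$ labels one at a time. The completions of two different outcomes of a step are matched by exchanging two labels in the current run. Such an exchange replaces one element in each of two sets, and so changes the sum by less than $2k$. Apply (\ref{eq:azuma}) with $R=n_1$, $\Delta=2k$ and $z=n_1/(2k)$.
\end{IEEEproof}

\section{The sphere-packing bound for oblivious errors}
\begin{definition}
A code of size $M$ {\em corrects $t$ oblivious errors with failure probability $\xi$} if it has a randomized encoder ${\rm Enc}:\{1,\dots,M\}\to\FS_n$ and a deterministic decoder ${\rm Dec}$ such that
$$
\Pr\big({\rm Dec}({\rm Enc}(i)\rho^{-1})\ne i\big)\le\xi
$$
for every message $i$ and every $\rho\in B_t$.
\end{definition}

The encoder is allowed to draw uniformly random integers from any finite range. The following theorem is our main result. Its second part is proved in Sections V and VI.

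\begin{theorem}\label{thm:main}
(a) Every code that corrects $t$ oblivious errors with failure probability $\xi<1$ satisfies $M\le n!/((1-\xi)|B_t|)$.

(b) For every $\epsilon>0$ and every sufficiently small $\eta>0$ there is $c>0$ such that the following holds for all large $n$ and all integers $\ln^2n\le t\le N$. There is a code with
\begin{equation}\label{eq:main}
\ln\frac{n!}{M}\le\ln|B_t|+\epsilon\min\{n,\ln|B_t|\}
\end{equation}
that corrects $t$ oblivious errors with failure probability
$$
\xi=\begin{cases}7t/n&\text{if }t\le\eta n,\\ e^{-cn/\ln n}&\text{if }t>\eta n.\end{cases}
$$
The code is constructed deterministically. For fixed $\epsilon$ and $\eta$, construction, encoding and decoding take time polynomial in $n$.
\end{theorem}

\begin{IEEEproof}[Proof of part (a)]
Choose $\rho$ uniformly from $B_t$. Whatever is stored, no permutation is read with probability greater than $1/|B_t|$. Therefore each of the $M$ disjoint sets ${\rm Dec}^{-1}(i)$ has at least $(1-\xi)|B_t|$ elements.
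\end{IEEEproof}

\subsection{Volume estimates}
For $\beta\ge0$ put $z_j(\beta)=\sum_{i=0}^{j-1}e^{-\beta i}$. By the correspondence with inversion vectors,
$$
Z_n(\beta):=\sum_{\rho\in\FS_n}e^{-\beta I(\rho)}=\prod_{j=1}^nz_j(\beta).
$$
Write $\Gamma_n(\beta)=n!/Z_n(\beta)$. The {\em Mallows distribution} \cite{Mal} gives $\rho$ the probability $e^{-\beta I(\rho)}/Z_n(\beta)$. Under it the coordinates of $\bx_\rho$ are independent truncated geometric variables. For $\beta>0$ each of them is stochastically dominated by an exponential variable of mean $1/\beta$. Thus
\begin{equation}\label{eq:moments}
\E I(\rho)\le n/\beta,\qquad {\rm Var}(\beta I(\rho))\le2n .
\end{equation}

\begin{lemma}\label{lem:tilt}
For $1\le t\le N/2$ there is $\beta\in[0,n/t]$ such that
$$
\frac{n!}{|B_t|}\le(N+1)\,\Gamma_n(\beta)\,e^{-\beta t}.
$$
\end{lemma}
\begin{IEEEproof}
Let $K(i)$ be the number of permutations with $i$ inversions. This sequence is a convolution of all-one sequences, so it is symmetric and log-concave. In particular $K(t)/K(t-1)=e^{\beta'}$ for some $\beta'\ge0$. The log-concave sequence $K(i)e^{-\beta'i}$ takes equal values at $t-1$ and $t$, and so it is maximal there. Hence
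$$
Z_n(\beta')e^{\beta't}\le(N+1)K(t)\le(N+1)|B_t| .
$$
The derivative of $\ln Z_n(\beta)+\beta t$ is $t-\E I(\rho)$, which by (\ref{eq:moments}) is nonnegative for $\beta\ge n/t$. We can therefore take $\beta=\min\{\beta',n/t\}$.
\end{IEEEproof}

The next lemma will show that little is lost by splitting a permutation into windows and short blocks.

\begin{lemma}\label{lem:split}
Let $W=km$, $n_1=uW\le n$ and $\beta\ge0$. Then
$$
\Gamma_n(\beta)\le\frac{n_1!}{(W!)^u}\;\Gamma_k(m\beta)^{um}\;e^{\beta(m-1)n_1}\,(1+\beta n)^{n-n_1}.
$$
\end{lemma}
\begin{IEEEproof}
We have $z_j(\beta)\ge\int_0^je^{-\beta x}dx\ge j/(1+\beta j)$, so
$\Gamma_n(\beta)\le\Gamma_{n_1}(\beta)(1+\beta n)^{n-n_1}$.
Since $z_j$ increases with $j$, we have $Z_{n_1}\ge Z_W^u$, that is,
$\Gamma_{n_1}(\beta)\le n_1!\,(W!)^{-u}\,\Gamma_W(\beta)^u$.
Finally, $j/z_j(\beta)$ is nondecreasing in $j$, and
$$
z_{jm}(\beta)=z_j(m\beta)z_m(\beta)\ge z_j(m\beta)\,me^{-\beta(m-1)}.
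$$
Consequently
$$
\Gamma_W(\beta)\le\prod_{j=1}^k\Big(\frac{jm}{z_{jm}(\beta)}\Big)^m\le\Gamma_k(m\beta)^me^{\beta(m-1)W}.
$$
Combining the three inequalities proves the lemma.
\end{IEEEproof}

\subsection{Explicit rates}
Volumes of Kendall balls have been estimated in several works, among them \cite{BM,FSB,WMW,MWR}. For completeness we derive the form quoted in the Introduction. Let $h(\ell)=(1+\ell)\ln(1+\ell)-\ell\ln\ell$.

\begin{proposition}\label{prop:volume}
If $1\le t\le N/2$ and $\ell=t/n$, then
$$
nh(\ell)-O(\ell+\ln n)\le\ln|B_t|\le nh(\ell).
$$
\end{proposition}
\begin{IEEEproof}
The upper bound follows from $|B_t|\le\binom{n+t}n$. By Lemma \ref{lem:tilt}, it remains to bound $\ln Z_n(\beta)+\beta t$ from below for all $\beta\ge0$. For $\beta>0$,
$$
\ln Z_n(\beta)\ge-n\ln(1-e^{-\beta})+\sum_{j\ge1}\ln(1-e^{-\beta j})\ge-n\ln(1-e^{-\beta})-\frac{\pi^2}{6\beta}.
$$
Put $\beta_0=1/(3(1+\ell))$. For $\beta\ge\beta_0$ use $-\ln(1-e^{-\beta})+\beta\ell\ge h(\ell)$. For $\beta<\beta_0$ use $Z_n(\beta)\ge Z_n(\beta_0)$ and $-\ln(1-e^{-\beta_0})\ge\ln(3(1+\ell))\ge h(\ell)$.
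\end{IEEEproof}

Thus, for $n\ll t\ll n^2$,
$$
\frac{n!}{|B_t|}=\Big((1+o(1))\frac{n^2}{e^2t}\Big)^n .
$$
For $t<n$, counting inversion vectors with entries $0$ and $1$ gives
\begin{equation}\label{eq:small}
\ln|B_t|\ge\ln\binom{n-1}t\ge t\ln(n/t)-1 .
\end{equation}
For $t=\delta N$ with fixed $\delta<1/2$, Hoeffding's inequality applied to the inversion vector shows that $n!/|B_t|=e^{\Omega(n)}$.

\begin{corollary}
Let the error have the Mallows distribution with any parameter $\beta=\beta(n)>0$, and let $H$ be its entropy in nats. For every $\epsilon>0$ there are polynomial-time codes with $\ln M\ge\ln n!-H-\epsilon n$ and vanishing error probability. No codes with $\ln M\ge\ln n!-H+\epsilon n$ have vanishing error probability.
\end{corollary}
\begin{IEEEproof}
We have $H=\ln Z_n(\beta)+\beta\E I$, and by (\ref{eq:moments}), $|\beta I-\beta\E I|\le n^{2/3}$ with probability $1-o(1)$. Put $t_0=\min\{N,\lfloor\E I+n^{2/3}/\beta\rfloor\}$. Then
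$$
\ln|B_{t_0}|\le\ln Z_n(\beta)+\beta t_0\le H+n^{2/3}.
$$
Apply Theorem \ref{thm:main}(b) with $\epsilon/2$, with $\eta$ so small that $h(3\eta)<\epsilon/2$, and with $t=\max\{t_0,\lceil2\eta n\rceil\}$. For the converse, outside an event of probability $o(1)$ every error has probability at most $e^{-H+n^{2/3}}$. The average probability of correct decoding is therefore at most $o(1)+n!\,e^{-H+n^{2/3}}/M$.
\end{IEEEproof}

\section{Codes that correct every error}
In this section we show how to recover the contents of all the windows after any error in $B_t$. We rely on the following standard fact about concatenated codes \cite{For,Jus}.

\begin{theorem}\label{thm:binary}
For every $r<1$ there is $\gamma(r)>0$ such that for every sufficiently large length there is a binary linear code of rate at least $r$ that corrects a fraction $\gamma(r)$ of errors. It can be constructed, encoded and decoded in deterministic polynomial time.
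\end{theorem}

By using $a$ codewords in parallel, one obtains the same rate and the same fraction of correctable symbol errors over an alphabet of size $2^a$.

\subsection{A checksum for the $\ell_1$ distance}
The next lemma combines concatenation with multistage decoding \cite{IH}.

\begin{lemma}\label{lem:checksum}
There is an absolute constant $C$ with the following property. For $n\ge2$ and $\delta>0$, one can attach to every $\bx\in\{0,\dots,n\}^n$ a checksum of at most $C\delta^{1/3}n$ bits, such that $\bx$ is determined by the checksum and any $\by\in\mathbb Z^n$ with $\|\bx-\by\|_1\le\delta n$. Computing the checksum and recovering $\bx$ take polynomial time.
\end{lemma}
\begin{IEEEproof}
Suppose first that $\bx$ and $\by$ are binary. If $\delta>1/16$, let the checksum be $\bx$ itself. Otherwise put $b=\lceil\log_2n\rceil$ and $r=\lfloor b\sqrt\delta\rfloor$. After padding with zeros, cut $\bx$ into $\lceil n/b\rceil$ pieces of length $b$.

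Record the syndrome of each piece in a linear code of length $b$ and distance at least $2r+1$. The greedy algorithm finds such a code in time $2^{O(b)}$, with redundancy at most $bH_2(2\sqrt\delta)$, where $H_2$ is the binary entropy function. Record also the syndrome of the sequence of pieces in a Reed--Solomon code over $\mathbb F_{2^b}$ that corrects $\lfloor n\sqrt\delta/b\rfloor$ errors. At most $n\sqrt\delta/b$ pieces contain more than $r$ errors. The first syndromes correct all the other pieces, and the last one corrects these. The total length is at most $2nH_2(2\sqrt\delta)+2n\sqrt\delta=O(\delta^{1/3}n)$.

In general, for $0\le j\le\log_2n$ apply the binary case, with parameter $2^{1-j}\delta$, to the vector of $j$th binary digits of $\bx$. The total length is still $O(\delta^{1/3}n)$. Suppose that $\bx\bmod2^j$ has been found. Round each $y_a$ to a nearest integer congruent to $x_a$ modulo $2^j$. The result equals $x_a$ unless $|x_a-y_a|\ge2^{j-1}$, which happens for at most $2^{1-j}\delta n$ indices. So the $j$th digits can be corrected, and we obtain $\bx\bmod2^{j+1}$.
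\end{IEEEproof}

\subsection{Storing the checksum}
From now on $\alpha\in(0,1]$ is a fixed rational number and $\Lambda=n^2/t$. We store the checksum in a sparse set of positions by quantizing an inversion vector, in the spirit of \cite{MBZ}.

\begin{lemma}\label{lem:store}
Let $\Lambda_0$ be large enough in terms of $\alpha$, let $n$ be large, and let $\alpha^2n\le t\le n^2/\Lambda_0$. Put $g=\lceil\alpha^{-1}\ln\Lambda\rceil$ and $n_2=\lfloor n/g\rfloor$. Place the $n_2$ largest values in the positions $g,2g,\dots,n_2g$. Then $\lfloor\alpha n/32\rfloor$ bits can be encoded in their order and recovered after any error in $B_t$, both in polynomial time.
\end{lemma}
\begin{IEEEproof}
Let $Q$ be the largest power of two not exceeding $\sqrt\Lambda$. Since $\Lambda_0\le\Lambda\le n/\alpha^2$, we may assume that
$$
g\le2\alpha^{-1}\ln\Lambda,\qquad\log_2Q\ge\tfrac12\ln\Lambda,\qquad n_2\ge\max\{n/(2g),4Q\}.
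$$
Take the $Q$-ary code of Theorem \ref{thm:binary} with rate $1/2$ and length $n_3=\lceil n_2/2\rceil\ge n/(4g)$. It carries at least $\frac12n_3\log_2Q\ge\alpha n/32$ bits. Regard its symbols as the integers $0,\dots,Q-1$ and multiply them by $\Delta=\lfloor n_2/(2Q)\rfloor\ge n_2/(4Q)$. The products are less than $n_2/2$, so they can serve as the last $n_3$ coordinates of an inversion vector of length $n_2$. Set the other coordinates to zero, and arrange the $n_2$ values in the corresponding pattern.

By (\ref{eq:lip}), (\ref{eq:pattern}) and Lemma \ref{lem:sparse}, an error in $B_t$ changes this inversion vector by at most $8t/g$ in the $\ell_1$ distance. Rounding recovers a symbol unless its coordinate has changed by at least $\Delta/2$. The fraction of wrong symbols is therefore at most
$$
\frac{16t}{g\Delta n_3}\le\frac{512\,gQ}{\Lambda}\le\frac{1024\ln\Lambda}{\alpha\sqrt\Lambda}.
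$$
This is less than $\gamma(1/2)$ if $\Lambda_0$ is large enough.
\end{IEEEproof}

\subsection{Protecting the windows}
\begin{proposition}\label{prop:frame}
Let $k$ be large enough in terms of $\alpha$, let $\Lambda_0$ be large enough in terms of $\alpha$ and $k$, and let $n$ be large. For $\alpha^2n\le t\le n^2/\Lambda_0$ put
$$
m=\lceil\alpha t/n\rceil,\qquad W=km .
$$
There are $n_1=uW\ge n/2$ with
\begin{equation}\label{eq:overhead}
(n-n_1)\ln(1+\Lambda)\le3\alpha n
\end{equation}
and a fixed set $F$ of $n_1$ positions with the following property. Given $\sigma'\in\FS_{n_1}$ and a string of $\lfloor n/k\rfloor$ bits, one can extend $\sigma'$, written in the positions $F$, to a permutation $\sigma\in\FS_n$. From $\sigma\rho^{-1}$, for any $\rho\in B_t$, one can recover the string and the set of values in each window of $\sigma'$. Both procedures take deterministic polynomial time.
\end{proposition}
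\begin{IEEEproof}
Take $g$ and $n_2$ from Lemma \ref{lem:store}, and put $u=\lfloor(n-n_2)/W\rfloor$. Then $n-n_1\le n_2+W$. We have $n_2\ln(1+\Lambda)\le2\alpha n$. Since $W\le k(n/\Lambda+1)$ and $\Lambda\le n/\alpha^2$, we also have $W\ln(1+\Lambda)\le\alpha n$ when $\Lambda_0$ and $n$ are large. This proves (\ref{eq:overhead}), which implies $n_1\ge n/2$ for large $\Lambda_0$.

Let $F$ consist of the first $n_1$ positions not divisible by $g$. For $a\le n_1$, let $x_a$ be the number of the window of $\sigma'$ that contains the value $a$. By (\ref{eq:pattern}), the decoder obtains $\sigma'\rho_F^{-1}$ by deleting all the values greater than $n_1$. Let $y_a$ be the number of the window that contains $a$ in this permutation. Apply Lemma \ref{lem:windows} to $\rho_F$ with $j=\lceil W/\sqrt k\rceil$. Since $W\ge k\alpha t/n$, we obtain
$$
\|\bx-\by\|_1\le\frac{2t\sqrt k}{W}+\frac{n}{\sqrt k}\le\frac{3n}{\alpha\sqrt k}.
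$$
Pad $\bx$ with zeros to length $n$ and take its checksum from Lemma \ref{lem:checksum} with $\delta=3/(\alpha\sqrt k)$. For large $k$, the checksum and the given string together have at most $\alpha n/32$ bits. Store them by Lemma \ref{lem:store}, and put the remaining values in the remaining positions in increasing order. The decoder first recovers the stored bits and then $\bx$.
\end{IEEEproof}

The possible contents of the windows are the $n_1!/(W!)^u$ ordered partitions of $\{1,\dots,n_1\}$ into sets of size $W$. They can be converted to and from their lexicographic indices in polynomial time.

\begin{theorem}\label{thm:worst}
There is an absolute constant $c_0>0$ such that for all large $n$ and $n\le t\le c_0n^2$ there is a code in $\FS_n$ of minimum distance at least $2t+1$ and size at least $(c_0n^2/t)^n$. It can be constructed, encoded, and decoded from $t$ errors in deterministic polynomial time. No code of this distance has more than $(n^2/t)^n$ words.
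\end{theorem}
\begin{IEEEproof}
Use Proposition \ref{prop:frame} with $\alpha=1$, so that $k$ and $\Lambda_0$ are absolute constants and $W\le2kt/n$. The message is the contents of the windows. Each window is written in increasing order, and the string is zero. The decoder recovers the message after every error in $B_t$, and by (\ref{eq:overhead}),
$$
\ln\frac{n_1!}{(W!)^u}\ge n_1\ln\frac{n_1}{eW}\ge n_1\ln\frac{\Lambda}{4ek}\ge n\ln\Lambda-3n-n\ln(4ek).
$$
For the upper bound, count the inversion vectors whose coordinates are all at most $t/n$. This gives $|B_t|\ge\prod_{a=1}^n\min\{a,t/n\}\ge n!\,(t/n^2)^n$.
\end{IEEEproof}

\section{Attaining the bound for a large number of errors}
The code of Theorem \ref{thm:worst} stores nothing in the order of the entries within a window. We now use this order to make up the whole difference between that code and the sphere-packing bound.

\subsection{Codes over a fixed symmetric group}
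The following construction is Forney's concatenation \cite{For} together with a random scrambling of the coordinates, an idea used for Hamming errors in \cite{Lip,Smi,GS}. Products of vectors over $\FS_k$ are taken coordinatewise.

\begin{proposition}\label{prop:group}
Fix integers $k,\omega\ge2$. There is $c>0$ such that for all large $J$ there are a code $\cD\subset\FS_k^J$ and a group $\Theta$ of permutations of $\{1,\dots,J\}$ with the following properties.

(i) For every $\beta\ge0$,
$$
\ln|\cD|\ge J\big(\ln\Gamma_k(\beta)-\beta\omega-2-\ln k\big).
$$

(ii) Let $\bc\in\cD$, let $\bnu\in\FS_k^J$ satisfy $\sum_iI(\nu_i)\le(\omega-\frac32)J$, and let $\theta$ be uniform in $\Theta$. Then the decoder recovers $\bc$ from $(c_i\nu_{\theta(i)}^{-1})_{i\le J}$ with probability at least $1-e^{-cJ/\ln J}$.

(iii) An element of $\Theta$ is described by at most $J$ bits. Sampling from $\Theta$, and constructing, encoding and decoding $\cD$, take polynomial time.
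\end{proposition}
\begin{IEEEproof}
Let $\gamma=\gamma(1-1/k)<1$ be given by Theorem \ref{thm:binary}. Fix $L$ such that
\begin{equation}\label{eq:L}
8(L+1)^{k!}e^{-L}+e^{-2L/k^4}\le\gamma/4 .
\end{equation}

{\em The inner code.} Let $\cB=\{\bnu\in\FS_k^L:\sum_iI(\nu_i)\le\omega L\}$. Let $a\ge0$ be the least integer with $2^a\ge e^{-L}(k!)^L/|\cB|$. We claim that there is a code of $2^a$ words in $\FS_k^L$ in which every word is decoded correctly with probability at least $1-\gamma/4$, whenever the noise symbols are independent and identically distributed with mean weight at most $\omega-1$.

This is trivial if $a=0$. Otherwise draw $2^{a+1}$ words $\bc^i$ independently and uniformly. Call $\bnu\in\cB$ bad for $i$ if $\bc^i\bnu^{-1}\in\bc^{j}\cB^{-1}$ for some $j\ne i$. This has probability at most $2^{a+1}|\cB|/(k!)^L\le4e^{-L}$. The set $\cB$ splits into at most $(L+1)^{k!}$ orbits under permutations of the coordinates. Let $f_i$ be the sum, over these orbits, of the fraction of the orbit that is bad for $i$. Then $\E f_i\le4(L+1)^{k!}e^{-L}$. Hence for some outcome at least $2^a$ indices satisfy $f_i\le8(L+1)^{k!}e^{-L}$. Keep $2^a$ of these words. They are distinct because $f_i<1$.

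The decoder returns the codeword $\bc$ for which the received word lies in $\bc\cB^{-1}$, if there is exactly one. By Hoeffding's inequality the noise lies outside $\cB$ with probability at most $e^{-2L/k^4}$. Conditioned on its orbit, the noise is uniform. The claim now follows from (\ref{eq:L}). The code has constant size and can be found by exhaustive search.

{\em The outer code.} Put $s=\lceil\log_2J\rceil$, and let $J'$ be the largest multiple of $Ls$ not exceeding $J$. The last $J-J'$ coordinates of every codeword are the identity and are ignored. Cut the others into $R=J'/s$ segments of length $s$, and stack the segments into $R/L$ arrays of $L$ rows each. Each of the $J'/L$ columns holds one inner codeword. The columns together form a word of the code of Theorem \ref{thm:binary} of rate $1-1/k$ over an alphabet of size $2^a$.

We have $|\cB|\le(Z_k(\beta)e^{\beta\omega})^L$. Hence $a\ln2\ge L\max\{A,0\}$, where $A=\ln\Gamma_k(\beta)-\beta\omega-1\le\ln k!$. For large $J$ it follows that
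$$
\ln|\cD|\ge(1-1/k)J'\max\{A,0\}\ge JA-(J/k+Ls)\ln k!\ge J(A-\ln k-1),
$$
which is (i).

{\em Scrambling.} Let $\Theta$ consist of the maps that permute the $R$ segments, shift each of them cyclically by an arbitrary amount, and fix the last $J-J'$ coordinates. Such a map is determined by the images of the first coordinates of the segments, so $Rs\le J$ bits describe it. This gives (iii).

The $L$ coordinates of a column lie in different segments. Their images under $\theta$ are distributed as independent uniform elements of $\{1,\dots,J'\}$ conditioned to lie in different segments. The excluded event has probability at most $L^2/R\le\gamma/4$. For large $J$ the mean weight of $\nu_1,\dots,\nu_{J'}$ is at most $\omega-1$. So the fraction $X$ of wrongly decoded columns satisfies $\E X\le\gamma/2$.

Reveal $\theta$ one segment at a time. The completions of two outcomes of a step can be matched so that they differ on at most two segments, and hence on at most two arrays. Thus (\ref{eq:azuma}) applies with $\Delta=2L/R$ and gives
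$$
\Pr(X>\gamma)\le\exp\big(-\gamma^2R/(32L^2)\big).
$$
If $X\le\gamma$, the outer decoder succeeds. This proves (ii).
\end{IEEEproof}

\subsection{The construction}
\begin{theorem}\label{thm:dense}
For every rational $\alpha\in(0,1]$ there is $c>0$ such that for all large $n$ and $\alpha^2n\le t\le N$ there is a polynomial-time code of size
$$
M\ge e^{-12\alpha n}\,n!/|B_t|
$$
that corrects $t$ oblivious errors with failure probability $e^{-cn/\ln n}$.
\end{theorem}
\begin{IEEEproof}
If $t>N/2$, then $|B_t|\ge n!/2$ and a single message suffices. Let $t\le N/2$, and take $\beta\le n/t$ from Lemma \ref{lem:tilt}. This number is used only in the analysis.

{\em Parameters.} Choose $k\ge\alpha^{-3}$ so large that $(2+\ln k)/k\le\alpha$ and Proposition \ref{prop:frame} applies. Let $\Lambda_0$ be given by that proposition. We distinguish two cases.

Case 1: $t\le n^2/\Lambda_0$. Take $m,W,u,n_1$ and $F$ from Proposition \ref{prop:frame}. Then $\beta(m-1)\le\alpha$ and $m\beta\le\alpha+\alpha^{-2}\le2\alpha k$.

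Case 2: $t>n^2/\Lambda_0$. Keeping $\Lambda_0$ fixed, increase $k$ so that $k\ge\Lambda_0/\alpha$. Use a single window: put $u=1$, $m=\lfloor n/k\rfloor$, $n_1=W=km$ and $F=\{1,\dots,n_1\}$. Then $m\beta\le\Lambda_0/k\le\alpha$ and $n-n_1<k$.

Since $\beta n\le\Lambda$, in both cases we have for large $n$
\begin{equation}\label{eq:losses}
\beta(m-1)\le\alpha,\qquad m\beta\le2\alpha k,\qquad(n-n_1)\ln(1+\beta n)\le3\alpha n .
\end{equation}
Put
$$
J=um=n_1/k,\qquad\omega=\lceil t/(mJ)\rceil+2 .
$$
The ratio $t/(mJ)$ is at most $2k/\alpha$ in Case 1 and at most $k^2$ in Case 2. Thus the pair $(k,\omega)$ ranges over a finite set that depends only on $\alpha$, and the constants of Proposition \ref{prop:group} can be taken uniform in $t$. Let $\cD$ and $\Theta$ be given by that proposition.

{\em Encoding.} A message consists of the contents of the $u$ windows and a word $\bc\in\cD$. Sort the values of each window and cut the sorted list into $m$ sets of size $k$. Listing these sets window by window, we obtain blocks of values $V_1,\dots,V_J$. They are determined by the contents of the windows.

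Draw a random interleaving $P_1,\dots,P_J$ of $\{1,\dots,n_1\}$. In Case 1 also draw an independent uniform $\theta\in\Theta$. In Case 2 let $\theta$ be the identity. For every $i$, write the values $V_{\theta(i)}$ in the positions $P_{\theta(i)}$ with the pattern $c_i$. This defines $\sigma'\in\FS_{n_1}$, whose windows have the prescribed contents. In Case 1 extend $\sigma'$ by Proposition \ref{prop:frame}, with the description of $\theta$ as the string. In Case 2 append the values $n_1+1,\dots,n$.

{\em Decoding.} Fix a message and an error $\rho\in B_t$. The decoder learns $\theta$ and the contents of the windows. In Case 1 this follows from Proposition \ref{prop:frame}, and in Case 2 there is nothing to learn. It therefore knows the blocks $V_i$ and can read off their patterns. By (\ref{eq:pattern}), the block $V_{\theta(i)}$ appears with the pattern $c_i\nu_{\theta(i)}^{-1}$, where
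$$
\nu_i=(\rho_F)_{P_i}.
$$
These patterns are passed to the decoder of $\cD$.

The set $F$ is fixed, so the vector $\bnu$ depends only on $\rho$ and the interleaving. By Lemma \ref{lem:interleave}, except with probability $\exp(-n_1/(32k^4))$,
$$
\sum_iI(\nu_i)\le\frac tm+\frac J2\le\Big(\omega-\frac32\Big)J .
$$
In Case 1, $\theta$ is independent of $\bnu$, and Proposition \ref{prop:group}(ii) applies. In Case 2, relabeling all the runs by one and the same permutation preserves the distribution of the interleaving. Hence $\bnu$ has the same distribution as $(\nu_{\theta'(i)})_{i\le J}$ for an independent uniform $\theta'\in\Theta$, and the same bound applies. Since $J\ge n/(2k)$, the failure probability is at most $e^{-cn/\ln n}$.

{\em Size.} We have $M=|\cD|\,n_1!/(W!)^u$. Use Proposition \ref{prop:group}(i) with $m\beta$ in place of $\beta$, and note that $Jm\beta\omega\le\beta t+3Jm\beta$. This gives
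$$
\ln M\ge\ln\frac{n_1!}{(W!)^u}+um\ln\Gamma_k(m\beta)-\beta t-\frac nk(3m\beta+2+\ln k).
$$
By (\ref{eq:losses}) and the choice of $k$, the last term is at most $7\alpha n$. By Lemma \ref{lem:split} and (\ref{eq:losses}), the first two terms add up to at least $\ln\Gamma_n(\beta)-4\alpha n$. Lemma \ref{lem:tilt} now yields
$$
\ln M\ge\ln\Gamma_n(\beta)-\beta t-11\alpha n\ge\ln\frac{n!}{|B_t|}-11\alpha n-\ln(N+1),
$$
which proves the theorem for large $n$.
\end{IEEEproof}

\section{Attaining the bound for a small number of errors}
When $t=o(n)$, a loss of $\alpha n$ exceeds the whole redundancy. On the other hand, in this range the passage to inversion vectors costs only $O(t)$, which is negligible. Put $\lambda=n/t$. We begin with a randomized checksum of optimal length; for the Hamming distance, checksums of this kind were studied in \cite{Smi}. The use of the Gray map follows \cite{MBZ}.

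\begin{lemma}\label{lem:random}
Let $t\ge1$, and let $\lambda$ be large enough in terms of $\alpha$. There is a randomized checksum for vectors in $\{0,\dots,n\}^n$ whose length, including its random bits, is at most
$$
(1+4\alpha)\,t\log_2\lambda+O_\alpha(\log n).
$$
For all fixed $\bx,\by\in\{0,\dots,n\}^n$ with $\|\bx-\by\|_1\le t$, the vector $\bx$ is recovered from $\by$ and the checksum of $\bx$ with probability at least $1-1/\lambda$. Both procedures take polynomial time.
\end{lemma}
\begin{IEEEproof}
Put $\kappa=\lceil2\log_2\lambda\rceil$ and $K=2^\kappa$. Once $\bx\bmod K$ is known, rounding $(\by-(\bx\bmod K))/K$ gives an estimate of $\lfloor\bx/K\rfloor$ with $\ell_1$ error at most $2t/K\le2n\lambda^{-3}$. By Lemma \ref{lem:checksum}, $O(t)$ bits suffice to correct it.

It remains to recover $\bx\bmod K$. The cyclic Gray map sends residues modulo $K$ bijectively to $\kappa$-bit words, and consecutive residues to words that differ in one bit. It turns $\bx$ and $\by$ into binary vectors of length $\kappa n$ that differ in a fixed set of at most $t$ places.

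Let $V\ge1$ be the least power of two for which $\mu:=t/V\le\lambda^\alpha$. Fix an even integer $q\ge10/\alpha$. Distribute the $\kappa n$ places among $V$ buckets, uniformly and $(q+1)$-wise independently. A random polynomial of degree at most $q$ over a field of characteristic two does this with $O(q\log n)$ bits. For each bucket record the syndrome in a binary BCH code that corrects $r=\lfloor(1+\alpha)\mu\rfloor$ errors. A bucket of size $z$ needs at most $r\lceil\log_2(z+1)\rceil$ bits. The mean bucket size is $\kappa n/V\le\kappa\lambda^{1+\alpha}$, so by concavity the total is at most
$$
(1+\alpha)\,t\big((1+\alpha)\log_2\lambda+\log_2\kappa+2\big).
$$

If $V=1$, all the errors are corrected. Otherwise $\mu>\lambda^\alpha/2$. We use the inequality of Bellare and Rompel \cite{BR}: for even $q\ge4$, a sum $X$ of $q$-wise independent variables with values in $[0,1]$ satisfies
$$
\Pr(|X-\E X|\ge A)\le8\big((q\E X+q^2)/A^2\big)^{q/2}.
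$$
Condition on the bucket of a given error, and let $X$ be the number of other errors in that bucket. Then $\E X\le\mu$. If the bucket holds more than $r$ errors, then $X\ge r\ge(1+\alpha/2)\mu$. This has probability $O_\alpha(\mu^{-q/2})$, which is at most $\lambda^{-4}$ for large $\lambda$.

A bounded-distance decoder changes at most $r$ places, so it at most doubles the number of errors in an overloaded bucket. By Markov's inequality, with probability at least $1-1/\lambda$ at most $2t\lambda^{-3}\le2\lambda^{-4}\kappa n$ errors remain. By Lemma \ref{lem:checksum}, another $O(\kappa n\lambda^{-4/3})=O(t)$ bits correct them. Since $(1+\alpha)^2\le1+3\alpha$, the total length is as claimed for large $\lambda$.
\end{IEEEproof}

The checksum must be stored at a cost close to its length, and without making the error in the rest of the permutation depend on its random bits. We write it in a randomly placed interval.

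\begin{theorem}\label{thm:sparse}
Let $\lambda=n/t$ and $n$ be large enough in terms of $\alpha$, and let $t\ge\ln^2n$. There is a polynomial-time code with
$$
\ln(n!/M)\le(1+6\alpha)\,t\ln\lambda
$$
that corrects $t$ oblivious errors with failure probability $7/\lambda$.
\end{theorem}
\begin{IEEEproof}
Pad the checksum of Lemma \ref{lem:random} to the length $S=\lceil(1+5\alpha)t\log_2\lambda\rceil$. Let $n_2$ be the least positive integer with $(c_0n_2)^{n_2}\ge2^S$. Since $\ln^2n\le S\le n$, we have $n_2\to\infty$, $n_2=o(n)$ and $\ln n_2!\le(1+o(1))S\ln2$. By Theorem \ref{thm:worst}, $S$ bits can be encoded in a permutation of length $n_2$ so that any $n_2$ errors are corrected. Put $b=\lceil\log_2n\rceil$ and $n_1=n-2b$.

{\em Encoding.} A message is a list of $n_1-n_2$ distinct values from $\{1,\dots,n_1\}$, so $M=n_1!/n_2!$. Draw $z$ uniformly from $\{0,\dots,n_1-n_2\}$. Insert the $n_2$ missing values, in increasing order, after the first $z$ entries of the list. They occupy the interval $P=\{z+1,\dots,z+n_2\}$ of the resulting permutation $\sigma_0\in\FS_{n_1}$. With fresh randomness compute the checksum of $\bx_{\sigma_0}$, padded with zeros to length $n$. Encode it by rearranging the entries in $P$.

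Write the result in the middle $n_1$ positions, which form a set $F$. Split the $2b$ largest values into fixed pairs. Put the $i$th pair in the positions $i$ and $n+1-i$, in the order given by the $i$th binary digit of $z$.

{\em Decoding.} Fix $\rho\in B_t$. If the positions $i$ and $n+1-i$ formed an inversion of $\rho$, then every position between them would form an inversion with one of them. This would give $I(\rho)\ge n_1>t$. Hence $z$ is always read correctly.

Let $\rho'=\rho_F$. There are at least $n/2$ choices of $z$. By (\ref{eq:DG}), and since a given position lies in $P$ for at most $n_2$ of these choices,
$$
\E\big(\chi_{\rho'}(z)+\chi_{\rho'}(z+n_2)\big)\le4t/n,\qquad\E I(\rho'_P)\le2tn_2/n .
$$
So with probability at least $1-6/\lambda$, no entry crosses either end of $P$ and $I(\rho'_P)\le n_2$. Fix such a value of $z$.

The decoder deletes the $2b$ largest values. The interval $P$ then holds the same values as before, and the checksum is recovered from their order. Sorting these values gives $\sigma_0(\rho'')^{-1}$, where $\rho''$ is the identity on $P$ and agrees with $\rho'$ elsewhere. This permutation does not depend on the random bits of the checksum, and $I(\rho'')\le t$. By (\ref{eq:lip}) and Lemma \ref{lem:random}, the decoder recovers $\sigma_0$, and with it the message, with probability at least $1-1/\lambda$.

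{\em Size.} We have $\ln(n!/M)\le2b\ln n+\ln n_2!$. Since $2b\ln n\le3t$ for large $n$, this is at most $(1+6\alpha)t\ln\lambda$ when $\lambda$ and $n$ are large.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(b)]
Let $\eta$ be small in terms of $\epsilon$. If $t\le\eta n$, then $\ln|B_t|\le n$ by Proposition \ref{prop:volume}. Theorem \ref{thm:sparse} with $\alpha\le\epsilon/7$, together with (\ref{eq:small}), gives (\ref{eq:main}). If $t>\eta n$, then $\ln|B_t|\ge\ln|B_{\lceil\eta n\rceil}|\ge\eta n$ by (\ref{eq:small}). Theorem \ref{thm:dense} with $\alpha^2\le\eta$ and $12\alpha\le\epsilon\eta$ again gives (\ref{eq:main}).
\end{IEEEproof}

We close with the question that remains open for minimum distance. For $n\ll t\ll n^2$, the Gilbert--Varshamov bound gives codes of distance $2t+1$ and size $((1+o(1))n^2/2e^2t)^n$. We do not know the best constant in place of $1/(2e^2)$, and our deterministic construction does not reach this value.

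\end{document}
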